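\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\ol}{\overline}

\begin{document}

\title{Failure of regularity for nonlinear stochastic games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{91A15, 35B65, 35J70, 35J60}
\keywords{Dynamic programming principle, tug-of-war with noise, Krylov--Safonov estimate, Harnack's inequality, counterexample}

\begin{abstract}
We show that playing tug-of-war with a fixed positive probability at every round does not regularize a stochastic game. In high dimensions, changing the noise of the usual tug-of-war with noise to another symmetric noise on a set of arbitrarily small measure can destroy every interior continuity estimate, as well as Harnack's inequality. Similarly, the Krylov--Safonov theorem fails for equations with bounded coefficients that are uniformly elliptic in the direction of the gradient. The probability of tug-of-war in the examples is small, and it cannot exceed $1/3$.
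\end{abstract}

\maketitle

\section{Introduction}

Luiro and Parviainen \cite{LP18} introduced a coupling method that gives asymptotic H\"older estimates for dynamic programming equations. Their aim was a regularity theory for games with neither symmetry nor translation invariance. Their examples include tug-of-war, the random walk, and mixtures of the two with merely measurable probabilities.

In these examples there are two sources of regularity. One is the tug-of-war, which alone gives a Lipschitz estimate \cite{PSSW09}. The other is noise spread over a whole ball. The second source is known to be robust. Arroyo, Blanc and Parviainen \cite{ABP22,ABP23} proved that if the token moves uniformly in a ball with a probability bounded from below, then the remaining symmetric steps may be arbitrary. This is a discrete counterpart of the theorem of Krylov and Safonov \cite{KS80}. It is natural to ask whether the first source is equally robust. Does tug-of-war, played with a fixed probability $\alpha>0$, give regularity whatever the bounded symmetric noise is?

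We show in Theorem \ref{thm:main} that the answer is no. There are games of this type with payoffs in $[0,1]$ for which the solution is almost $0$ at the center of the unit ball and almost $1$ on nearly all of the ball. This holds for all small step sizes, while the dimension and $\alpha$ stay fixed. Outside a set of arbitrarily small measure, the rules are those of the usual tug-of-war with noise \cite{MPR12}; see also \cite{PS08}. Thus the results of \cite{LPS13,LP18,AHP17} cannot be extended to general noise by any method.

The corresponding partial differential equation is
\begin{equation}\label{eq:pde}
\Delta_\infty^N u+\tr\big(A(x)D^2u\big)=0,\qquad A\ge 0,\quad \tr A\le K,
\end{equation}
where $\Delta^N_\infty u=|Du|^{-2}D^2u(Du,Du)$. This class has much in common with uniformly elliptic equations. It is invariant under scaling, and $|x|^{-K}$ is a strict subsolution away from the origin, so the usual barrier arguments apply with constants depending only on $K$. Moreover, for equations in divergence form, boundedness and ellipticity in the direction of the gradient are all that Harnack's inequality requires \cite{Ser64}. Theorem \ref{thm:pde} shows that \eqref{eq:pde} nevertheless has no a priori modulus of continuity, even for smooth positive definite $A$.

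The proof uses two comparison functions, one for each player, which are never small at the same point. The main task is to construct a nonnegative supersolution that is small at the origin but large outside a set of very small $(n-3)$-dimensional content. Ordinary noise hardly sees such a set, so a Riesz potential can serve as the second function. We obtain the first one by repeatedly adding fast oscillations which increase the slope. The oscillations are almost constant along the old gradient and along the old direction of the noise. This allows them to be very convex in the other directions, which uniform ellipticity would forbid.

Adding localized oscillations in stages goes back to Nash \cite{Nas54}, and our cutoff functions are a randomized form of the familiar covering by barycentric stars. The Krylov--Safonov theory has been extended to other degenerate equations by Imbert and Silvestre \cite{IS16}, Mooney \cite{Moo15}, and Armstrong and Smart \cite{AS14}. Bowman \cite{Bow26} gives counterexamples to Harnack's inequality under an integrability condition on the ellipticity. The condition in \eqref{eq:pde} is of a different kind: it holds at every point, but only in one direction, which the solution itself selects.

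Our examples need a very large dimension and a small $\alpha$, and we have not optimized either. Some restriction on $\alpha$ is necessary, since in Section \ref{sec:large} the method of \cite{LP18} gives a H\"older estimate in every dimension when $\alpha>1/3$. We do not know the smallest dimension in which regularity fails, nor whether $1/3$ is the threshold in high dimensions.

\section{The result and the method}

\subsection{Background}

We write $B(x,r)$ for an open ball and $B_r=B(0,r)$. Let $\Omega\subset\R^n$ be bounded and open, and let $\eps>0$, $\alpha\in(0,1)$ and $\beta=1-\alpha$. A \emph{noise} is a Borel family $(\mu_x)_{x\in\Omega}$ of probability measures on $\ol B_1$ with mean zero. When the token is at $x$, then with probability $\alpha$ the winner of a fair coin toss moves it within $B(x,\eps)$. With probability $\beta$ it moves to $x+\eps y$, where $y$ has the law $\mu_x$. As in \cite{LP18}, we work directly with the dynamic programming equation
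\begin{equation}\label{eq:dpp}
u(x)=Tu(x):=\frac\alpha2\Big(\sup_{B(x,\eps)}u+\inf_{B(x,\eps)}u\Big)+\beta\int u(x+\eps y)\,d\mu_x(y),\qquad x\in\Omega .
\end{equation}
Solutions are bounded Borel functions.

\begin{theorem}\label{thm:main}
Let $n\ge 4\cdot10^7$ and $\Omega=B_1$. There is $\alpha_0=\alpha_0(n)>0$ such that for every $\alpha\in(0,\alpha_0]$ and $\theta\in(0,1)$ there are an open set $E\subset B_1$ with $|E|\le\theta$, a Borel field of unit vectors $v$ on $E$, a smooth $F:\R^n\to[0,1]$, and $\eps_0>0$ with the following property.

Let $\mu_x$ give mass $\frac12$ to each of $\pm v(x)$ if $x\in E$, and let $\mu_x$ be the uniform distribution on $B_1$ otherwise. Then for every $\eps<\eps_0$ the equation \eqref{eq:dpp} has a solution with $u=F$ outside $B_1$, and every such solution satisfies
\begin{equation}\label{eq:conclusion}
0\le u\le1,\qquad u(0)\le\theta,\qquad \big|\{x\in B_1:u(x)<1-\theta\}\big|\le\theta .
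\end{equation}
\end{theorem}

In particular, for small $\theta$ there is $z$ with $|z|\le C(n)\theta^{1/n}$ and $u(z)-u(0)\ge1-2\theta$. Hence no interior estimate of the form
\[
|u(x)-u(z)|\le\omega(|x-z|+\eps)\osc u,\qquad \omega(0+)=0,
\]
holds with $\omega$ depending only on $n$ and $\alpha$. By \eqref{eq:conclusion}, Harnack's inequality and the weak Harnack inequality also fail, even if an error that vanishes with $\eps$ is allowed.

\subsection{Comparison functions}

Throughout the construction
\[
m=1500,\qquad d=n-1\ge16m^2 .
\]
Our first comparison function is built from $x_n+U(x')$ with $x'\in\R^d$, so its gradient never vanishes. For $U\in C^\infty(\R^d)$ and $K\ge1$ set
\[
s=\sqrt{1+|DU|^2},\qquad \nu=\frac{DU}{s},\qquad
\M_KU=\frac1K D^2U(\nu,\nu)+\lambda_1(D^2U),
\]
where $\lambda_1$ is the smallest eigenvalue. Then $\Delta_\infty^N(x_n+U)=D^2U(\nu,\nu)$.

\begin{proposition}\label{prop:barriers}
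There is $K=K(d)$ such that for every $\theta'>0$ there are nonnegative $U,V\in C^\infty(\R^d)$ and a continuous function $H>0$ with
\begin{gather}
U(0)=1,\qquad \M_KU<0\ \text{ in }\R^d,\label{eq:U}\\
\Delta V\le-H,\qquad D^2V\le dH\,\mathrm{Id}\ \text{ in }\R^d,\label{eq:V}\\
(1+U)V\ge1\ \text{ in }\ol B_2,\qquad \int_{B_2}V\,dx\le\theta'.\label{eq:UV}
\end{gather}
\end{proposition}

\subsection{Steps of the construction}

First, we attach to a supersolution $U$ a local length scale $h$ and a function $P$ that measures how close the inequality $\M_KU<0$ is to failing. An integral of $h$, $P$ and $s$, which we call the energy, controls the size of the set where $U$ is small.

Second, we add an oscillation that multiplies the slope by a large factor $\Lambda$ at most points. Where the oscillation is strong, it has concave directions of its own. Where it is weak, it does not disturb the old inequality. The constant $K$ depends on $\Lambda$ but does not deteriorate when the step is repeated.

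Third, we show that the step halves the energy. The length scale shrinks by only a small power of $\Lambda$, and the oscillation is weak only near a set of high codimension. For the latter we must let neighboring oscillations overlap, since disjoint patches would leave walls of codimension one.

Finally, we iterate and let $V$ be a Riesz potential controlled by the energy.

\section{Steepening a supersolution}\label{sec:step}

In this section $C$ and $c$ denote positive constants that depend only on $d$. In particular, they do not depend on $\Lambda$ or $K$. Derivatives are measured in the operator norm.

\subsection{Admissible triples}

Let $U\in C^\infty(\R^d)$, and let $h:\R^d\to(0,1]$ and $P:\R^d\to[1,\infty)$ be locally Lipschitz. We call $(U,h,P)$ \emph{$K$-admissible} if
\begin{gather}
|Dh|\le1,\qquad |D\log P|\le\frac1h\quad\text{a.e.},\label{eq:A1}\\
|D^2U|\le\frac sh,\qquad |D^3U|\le\frac s{h^2},\label{eq:A2}\\
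\M_KU\le-\frac{s}{Ph}.\label{eq:A3}
\end{gather}
Its \emph{energy} is
\[
\En(U,h,P)=\int_{\R^d}\frac{P^{28}}{h^4s}\,e^{-|x|}\,dx .
\]

\begin{proposition}\label{prop:step}
There is $K=K(d)\ge4$ such that for every $K$-admissible triple $(U,h,P)$ of finite energy there is a $K$-admissible triple $(\tilde U,\tilde h,\tilde P)$ with
\[
\tilde U\ge U,\qquad \tilde U(0)=U(0),\qquad \En(\tilde U,\tilde h,\tilde P)\le\tfrac12\En(U,h,P).
\]
\end{proposition}

The proof takes up the rest of this section. We will have $\tilde U=U+w$, and we write $\tilde s$ and $\tilde\nu$ for the quantities associated with $\tilde U$. Since $(\nu,1/s)$ is the normalization of $(DU,1)$,
\begin{equation}\label{eq:tilt}
|\tilde s-s|\le|Dw|,\qquad |\tilde\nu-\nu|\le2|Dw|/s .
\end{equation}

\subsection{Scales and cutoff functions}

Let $\Lambda$ be a large constant, to be fixed in terms of $d$ only. Define the functions
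\[
\tau=\frac{\Lambda^{-1/30}}{P},\qquad \ell=\tau^3h,\qquad \delta=\tau^7h,\qquad
r_0=\Big(\frac{\tau^6}{\Lambda}\Big)^{1/36},\qquad a=\frac{\Lambda s}{\delta}.
\]
Here $\ell$ is the size of a patch, $\delta$ is the wavelength, and $a$ is the typical size of the new second derivatives. The function $\tau$ is uniformly small for large $\Lambda$. From $\tau^{30}\le1/\Lambda\le1$ and the definitions we get
\begin{equation}\label{eq:relations}
r_0^6\le\tau\le r_0\le1,\qquad \frac sh=\tau\,a\,r_0^{36},\qquad \Lambda r_0^{35}\le\tau^5 .
\end{equation}

By \eqref{eq:A1} and \eqref{eq:A2}, the logarithms of $h,P,s,\tau,\ell,\delta,r_0$ and $a$ have gradients at most $C/h$, and so does $\nu$. For large $\Lambda$ it follows that $\ell$ is $\frac1{100}$-Lipschitz, and that each of these eight functions varies by a factor of at most $2$ on $B(x,10\ell(x))$. For $y$ in this ball we also have
\begin{equation}\label{eq:slow}
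|\nu(y)-\nu(x)|\le C\tau^3,\qquad |D^2U(y)-D^2U(x)|\le C\tau^3\frac sh .
\end{equation}

Choose a maximal family of disjoint balls $B(x_i,\ell_i/4)$, where $\ell_i=\ell(x_i)$. The balls $B(x_i,\ell_i)$ cover $\R^d$. The balls $Q_i=B(x_i,2\ell_i)$ form a locally finite family, and each meets at most $C$ others. We write $l\sim i$ if $Q_l\cap Q_i\neq\emptyset$.

Fix $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$. Fix also a smooth $\eta:\R\to[0,1]$ with $\eta=0$ on $(-\infty,0]$ and $\eta=1$ on $[1,\infty)$. Let $\xi_i$ be independent random variables, uniformly distributed on $[1,2]$, and set
\[
f_i(x)=\xi_i\,\zeta\Big(\frac{x-x_i}{\ell_i}\Big).
\]
Then $\max_if_i\ge1$ everywhere. For a set $I$ of indices with $1\le\#I\le m$ define
\[
\chi_I=\prod_{i\in I}\bigg[\eta\Big(\frac{f_i}{\tau(x_i)}\Big)\prod_{l\sim i,\ l\notin I}\eta\Big(\frac{f_i-f_l}{\tau(x_i)}\Big)\bigg].
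\]
We say that $I$ is \emph{active} at $x$ if $\chi_I(x)>0$.

\begin{lemma}\label{lem:cutoff}
For large $\Lambda$ the following hold at every $x$.
\begin{enumerate}
\item[(i)] At most one set of each cardinality is active. An active set $I$ contains every index that maximizes $f_i(x)$, and $x\in Q_i$ for all $i\in I$.
\item[(ii)] $|D^k\chi_I|\le C(\tau^3/\delta)^k$ for $k=1,2,3$.
\item[(iii)] The probability that $\chi_I(x)<1$ for all $I$ is at most $C\tau(x)^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $I$ is active, then $f_i(x)>0$ and $f_i(x)>f_l(x)$ for all $i\in I$ and $l\notin I$. Indeed, $f_l(x)=0$ unless $l\sim i$. This gives (i). The product defining $\chi_I$ has at most $C$ factors, each varying on the scale $\tau\ell=\delta/\tau^3$, which gives (ii).

For (iii), order the values at $x$ as $f_{(1)}\ge f_{(2)}\ge\cdots\ge0$. If $f_{(k)}-f_{(k+1)}\ge2\tau(x)$ for some $k\le m$, then $\chi_I(x)=1$ for the set $I$ of the $k$ leading indices. Otherwise the $m+1$ largest values lie within $2m\tau(x)$ of each other. They are then at least $1/2$, so the corresponding values of $\zeta$ are at least $1/4$. There are at most $C$ choices of such indices. For each choice, once one of the $\xi_i$ is given, each of the other $m$ is confined to an interval of length at most $16m\tau(x)$.
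\end{proof}

\subsection{The oscillation}

Let $v_i$ be a unit eigenvector for the smallest eigenvalue of $D^2U(x_i)$. Fix mutually orthogonal subspaces $X_1,\dots,X_m$ of $\R^d$ of dimension $16m$. For each $I$ choose $14m$ orthonormal vectors
\[
e_{I,\sigma,k}\in X_{\#I},\qquad 1\le\sigma\le2m,\quad1\le k\le7,
\]
which are orthogonal to $\nu(x_i)$ and $v_i$ for all $i\in I$. We call them the \emph{directions} of $I$. By Lemma \ref{lem:cutoff}(i), the directions of all the sets active at a given point together form an orthonormal system.

Let $s_I$ and $\delta_I$ be the values of $s$ and $\delta$ at one of the points $x_i$, $i\in I$. None of these choices depends on the $\xi_i$. Define
\[
S_{I,\sigma}(x)=\prod_{k=1}^7\sin\frac{e_{I,\sigma,k}\cdot x}{\delta_I},\qquad
b_{I,\sigma}=\chi_IS_{I,\sigma},\qquad
w=\Lambda\sum_{I,\sigma}s_I\delta_I\,b_{I,\sigma}^{36},
\]
and $\tilde U=U+w$. The sum is locally finite, $w\ge0$, and $w(0)=0$. We measure the strength of the oscillation by
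\[
\rho=\max_{I,\sigma}|b_{I,\sigma}|,\qquad r=\max\{\rho,r_0\}\le1 .
\]

We have $|D^kb_{I,\sigma}|\le C\delta^{-k}$ for $k\le3$, and at most $2m^2$ of the $b_{I,\sigma}$ are nonzero at any point. Together with \eqref{eq:A2} and \eqref{eq:relations} this gives
\begin{equation}\label{eq:rough}
\begin{gathered}
|Dw|\le C\Lambda s\rho^{35},\qquad |D\log r|\le\frac{C}{\delta r},\\
|D^2\tilde U|\le Ca\,r^{34},\qquad |D^3\tilde U|\le\frac{Ca\,r^{33}}{\delta}.
\end{gathered}
\end{equation}

A better bound holds along vectors that are almost orthogonal to the active directions. Let $|z|\le1$ and $t\ge\tau^3$, and suppose that $|e_{I,\sigma,k}\cdot z|\le t$ for $k=1,\dots,7$. Lemma \ref{lem:cutoff}(ii) gives $|Db_{I,\sigma}\cdot z|\le Ct/\delta$ and $|D^2b_{I,\sigma}(z,z)|\le Ct^2/\delta^2$. Hence
\begin{equation}\label{eq:directional}
\big|D^2\big(\Lambda s_I\delta_Ib_{I,\sigma}^{36}\big)(z,z)\big|\le Ca\,\rho^{34}t^2 .
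\end{equation}
Note also that, by \eqref{eq:slow}, every direction $e$ of a set active at $x$ satisfies
\begin{equation}\label{eq:aligned}
|e\cdot\nu(x)|\le C\tau^3 .
\end{equation}

\subsection{Estimates}

We estimate $\M_K\tilde U$ at a point $x$, for arbitrary values of the $\xi_i$.

\subsubsection*{\bf Case $\rho\le r_0$}
Here the old inequality survives. By \eqref{eq:rough}, \eqref{eq:relations} and \eqref{eq:tilt}, we have $|Dw|\le C\tau^5s$ and $|\tilde\nu-\nu|\le C\tau^5$. Let $i$ maximize $f_i(x)$. By Lemma \ref{lem:cutoff}(i), $v_i$ is orthogonal to all active directions. In view of \eqref{eq:aligned}, we may use \eqref{eq:directional} with $t=C\tau^3$ for both $z=\tilde\nu$ and $z=v_i$. For these two vectors, \eqref{eq:relations} yields
\[
|D^2w(z,z)|\le Ca\,r_0^{34}\tau^6\le C\tau^4a\,r_0^{36}=C\tau^3\frac sh .
\]
Moreover, \eqref{eq:A2} and \eqref{eq:slow} give
\[
D^2U(\tilde\nu,\tilde\nu)\le D^2U(\nu,\nu)+C\tau^5\frac sh,\qquad
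D^2U(v_i,v_i)\le\lambda_1(D^2U)+C\tau^3\frac sh
\]
at $x$. We now use $\lambda_1(D^2\tilde U)\le D^2\tilde U(v_i,v_i)$, \eqref{eq:A3}, and $1/P\ge\tau\ge r_0^6$. For large $\Lambda$ and every $K\ge1$ we obtain
\begin{equation}\label{eq:weak}
\M_K\tilde U\le-\frac s{Ph}+C\tau^3\frac sh\le-\frac{\tau s}{2h}=-\frac{\tau^8s}{2\delta}\le-\frac{s\,r^{48}}{2\delta}.
\end{equation}

\subsubsection*{\bf Case $\rho>r_0$}
Now $r=\rho\ge\tau$. Choose $(I,\sigma)$ such that $b=b_{I,\sigma}$ satisfies $|b(x)|=\rho$. Let $W$ be a six-dimensional subspace of the span of $e_{I,\sigma,1},\dots,e_{I,\sigma,7}$ that is orthogonal to $Db(x)$. We claim that
\begin{equation}\label{eq:concave}
D^2\tilde U(z,z)\le-c_1a\,r^{36}\qquad\text{for all unit vectors }z\in W,
\end{equation}
where $c_1=c_1(d)>0$. Since $(\log|\sin|)''\le-1$ and $\chi_I(x)\ge\rho\ge\tau$, we have
\[
D^2\log|b|\,(z,z)\le-\frac1{\delta_I^2}+\frac{|D^2\chi_I|}{\chi_I}\le-\frac1{\delta_I^2}+\frac{C\tau^5}{\delta^2}\le-\frac c{\delta^2}.
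\]
As $Db\cdot z=0$, it holds that $D^2(b^{36})(z,z)=36\rho^{36}D^2\log|b|\,(z,z)$. Thus the term $(I,\sigma)$ contributes at most $-ca\rho^{36}$ to $D^2w(z,z)$.

The directions appearing in the other active terms are orthogonal to $z$. By \eqref{eq:directional} with $t=\tau^3$, these terms contribute at most $Ca\rho^{34}\tau^6\le C\tau^4a\rho^{36}$. Finally, $|D^2U|\le\tau a\rho^{36}$ by \eqref{eq:relations}. This proves \eqref{eq:concave} for large $\Lambda$.

Next we claim that
\begin{equation}\label{eq:normal}
D^2\tilde U(\tilde\nu,\tilde\nu)\le C_1\Lambda\,a\,r^{36},\qquad C_1=C_1(d).
\end{equation}
If $\Lambda\rho^{34}\ge1$, then $\rho^{-2}\le\Lambda$, and the claim follows from \eqref{eq:rough}. If $\Lambda\rho^{34}<1$, then $|Dw|\le Cs\rho$, and so $|\tilde\nu-\nu|\le C\rho$. By \eqref{eq:aligned}, we may apply \eqref{eq:directional} with $z=\tilde\nu$ and $t=C\rho$. This gives $D^2w(\tilde\nu,\tilde\nu)\le Ca\rho^{36}$. The bound $|D^2U|\le\tau a\rho^{36}$ completes the proof of \eqref{eq:normal}.

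We set
\begin{equation}\label{eq:K}
K=\max\{4,\,2C_1\Lambda/c_1\}.
\end{equation}
Then in the present case
\begin{equation}\label{eq:strong}
\M_K\tilde U\le-\frac{c_1}2\,\frac{\Lambda s\,r^{36}}{\delta}.
\end{equation}

\subsection{The new triple}

Define
\[
q=\min\Big\{1,\frac{\tilde s}{\Lambda s\,r^{35}}\Big\},\qquad
\tilde h=c_0\,\delta rq,\qquad \tilde P=C_0\,r^{-49}.
\]
The function $q$ is positive since $\tilde s\ge1$. It is small only where the slope falls short of its expected size. From $\Lambda sr^{35}\le\tilde s/q$ and \eqref{eq:rough} we get
\[
|D^2\tilde U|\le\frac{C\tilde s}{\delta rq},\qquad |D^3\tilde U|\le\frac{C\tilde s}{(\delta rq)^2}.
\]
It follows that the logarithms of $\tilde s$, $s$, $\delta$, $r$ and $q$ have gradients at most $C/(\delta rq)$. Thus, if $c_0=c_0(d)$ is small, then $\tilde h\le1$ and the new triple satisfies \eqref{eq:A1} and \eqref{eq:A2}.

To check \eqref{eq:A3}, write
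\[
\frac{\tilde s}{\tilde P\tilde h}=\frac{r^{48}}{c_0C_0\delta}\cdot\frac{\tilde s}q,\qquad
\frac{\tilde s}{q}=\max\{\tilde s,\Lambda sr^{35}\}\le s+C\Lambda sr^{35}.
\]
The last expression is at most $Cs$ if $\rho\le r_0$, and at most $C\Lambda s$ in general. Hence \eqref{eq:weak} and \eqref{eq:strong} give \eqref{eq:A3} when $C_0=C_0(d)\ge1$ is large. The new triple is therefore $K$-admissible for all values of the $\xi_i$.

\subsection{The energy}

Since $\tilde s\ge q\Lambda sr^{35}$ and $\delta^{-4}=\Lambda^{28/30}P^{28}h^{-4}$, we have
\begin{equation}\label{eq:density}
\frac{\tilde P^{28}}{\tilde h^4\tilde s}\le C\Lambda^{-1/15}\,\frac{P^{28}}{h^4s}\;r^{-1411}q^{-5},
\end{equation}
where $1411=28\cdot49+4+35$. It remains to show that the last two factors are bounded on average.

\begin{lemma}\label{lem:average}
For large $\Lambda$ and every $i$,
\[
\mathbb E\int_{B(x_i,\ell_i)}r^{-1411}q^{-5}\,dx\le C|Q_i| .
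\]
\end{lemma}

\begin{proof}
We first remove $q$, for fixed values of the random variables. For $y\in B(x_i,\ell_i)$ let $G_y=B(y,c\,\delta(y)r(y)^3)\subset Q_i$. If $c$ is small, then $r$ varies by a factor of at most $2$ on $G_y$ by \eqref{eq:rough}. We claim that
\begin{equation}\label{eq:q}
\int_{G_y}q^{-5}\,dx\le Cr(y)^{-20}|G_y| .
\end{equation}

If $\rho(y)\le r_0(y)$, then $\Lambda r^{35}\le C\tau^5$ and $\tilde s\ge s/2$ on $G_y$, so $q=1$ there.

If $\rho(y)>r_0(y)$, let $W$ be the subspace in \eqref{eq:concave} at $y$. By the bound for $D^3\tilde U$ in \eqref{eq:rough}, we have $D^2\tilde U\le-car^{36}$ on $W$ throughout $G_y$, provided that the constant in the radius is small. Thus
\[
|D\tilde U(x)-D\tilde U(\bar x)|\ge ca\,r^{36}|x-\bar x|\qquad\text{if }x,\bar x\in G_y,\ x-\bar x\in W .
\]
For $0<t\le1$, we have $|D\tilde U|\le t\Lambda sr^{35}$ on the set $\{q<t\}$. Within $G_y$, this set therefore meets each translate of $W$ in a set of diameter at most $Ct\delta/r$. Fubini's theorem gives
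\[
|G_y\cap\{q<t\}|\le C\big(t/r(y)^4\big)^6|G_y|,
\]
and \eqref{eq:q} follows by integrating the distribution function.

By \eqref{eq:q}, Vitali's covering lemma, and $1411+20\le m$,
\[
\int_{B(x_i,\ell_i)}r^{-1411}q^{-5}\,dx\le C\int_{Q_i}r^{-m}\,dx .
\]

If $\chi_I(x)=1$, then $r\ge\max_\sigma|S_{I,\sigma}|\ge\prod_\sigma|S_{I,\sigma}|^{1/(2m)}$ at $x$. In any case $r\ge\tau$. Hence on $Q_i$
\[
r^{-m}\le\tau^{-m}\,\mathbf 1_{\{\chi_I<1\text{ for all }I\}}+\sum_I\prod_{\sigma,k}\Big|\sin\frac{e_{I,\sigma,k}\cdot x}{\delta_I}\Big|^{-1/2},
\]
where the sum is over the at most $C$ sets $I\subset\{l:l\sim i\}$. The first term has expectation at most $C$ by Lemma \ref{lem:cutoff}(iii). Each product in the sum has average at most $C$ over $Q_i$, because the directions of $I$ are orthonormal, $|\sin|^{-1/2}$ is integrable over a period, and $\delta_I\le\ell_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step}]
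The function $P^{28}h^{-4}s^{-1}e^{-|x|}$ is comparable to a constant on each $Q_i$, and these balls have bounded overlap. By \eqref{eq:density} and Lemma \ref{lem:average},
\[
\mathbb E\,\En(\tilde U,\tilde h,\tilde P)\le C\Lambda^{-1/15}\En(U,h,P).
\]
No requirement on $\Lambda$ has involved $K$ or the given triple. We fix $\Lambda=\Lambda(d)$ so large that all the requirements hold and $C\Lambda^{-1/15}\le\frac12$. Then \eqref{eq:K} fixes $K$, and some choice of the $\xi_i$ gives the desired triple.
\end{proof}

\section{Construction of the comparison functions}

\begin{proof}[Proof of Proposition \ref{prop:barriers}]
Let $K$ be as in Proposition \ref{prop:step}, and start from $U_0=(1+|x|^2)^{-1/2}$. Here $s\le2$ and
\[
D^2U_0=U_0^3\big(3U_0^2\,x\otimes x-\mathrm{Id}\big).
\]
Since $K\ge4$, this gives $\M_KU_0\le-U_0^3/2$. With a small constant $h_0$ and $P_0=4/(h_0U_0^3)$, the triple $(U_0,h_0,P_0)$ is $K$-admissible and has finite energy. Finitely many applications of Proposition \ref{prop:step} give a $K$-admissible triple $(U,h,P)$ with $U\ge0$, $U(0)=1$, and energy as small as we like. In particular \eqref{eq:U} holds.

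Nonnegativity turns the large slope into a lower bound for $U$. On $B(x,h(x)/2)$ the functions $h$ and $s$ are comparable to their values at $x$, and $|D^2U|\le6s(x)/h(x)$. Taking a step of length $h(x)/10$ against the gradient, we find that
\[
0\le U-\frac{|DU|h}{10}+\frac{3sh}{100}\qquad\text{at }x .
\]
Since $|DU|\ge s-1$ and $h\le1$, it follows that
\begin{equation}\label{eq:lower}
1+U\ge sh/20 .
\end{equation}

Let $\kappa=\min_{\ol B_2}h>0$, and set
\[
\Gamma(x)=(|x|^2+\kappa^2)^{(3-d)/2},\qquad
V(x)=C_2\int_{B_3}\frac{\Gamma(x-y)}{h(y)^4s(y)}\,dy .
\]
For $x\in\ol B_2$, the integral over $B(x,h(x)/2)$ alone is at least $c/(s(x)h(x))$. By \eqref{eq:lower}, we get $(1+U)V\ge1$ on $\ol B_2$ for a suitable $C_2=C_2(d)$. Also, $\Gamma\le|x|^{3-d}$ is locally integrable, so $\int_{B_2}V\le C\En(U,h,P)$. This proves \eqref{eq:UV}.

Finally, with $\Gamma_1=(d-3)(|x|^2+\kappa^2)^{(1-d)/2}$ we have
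\[
D^2\Gamma=\Gamma_1\Big((d-1)\frac{x\otimes x}{|x|^2+\kappa^2}-\mathrm{Id}\Big).
\]
Hence $\Delta\Gamma\le-\Gamma_1$ and $D^2\Gamma\le d\,\Gamma_1\mathrm{Id}$. Thus \eqref{eq:V} holds if we define $H$ in the same way as $V$, with $\Gamma_1$ in place of $\Gamma$.
\end{proof}

\section{Tug-of-war with space dependent noise}\label{sec:game}

In this section we prove Theorem \ref{thm:main}. Put
\[
K_0=\max\{K,n(n+2)\},\qquad \alpha_0=\frac1{1+K_0},\qquad K'=\frac\beta\alpha\ge K_0 .
\]

\subsection{The rules of the game}

Take $U$ and $V$ from Proposition \ref{prop:barriers} with $\theta'=\theta^3/16$. For $x=(x',x_n)\in\R^n$ define
\[
\varphi(x)=\frac\theta4\big(3+x_n+U(x')\big),\qquad \psi(x)=\frac8\theta V(x').
\]
Both functions are positive on $\ol B_2$, and by \eqref{eq:U} and \eqref{eq:UV},
\begin{equation}\label{eq:phipsi}
\varphi(0)=\theta,\qquad \varphi\psi\ge2\ \text{ in }\ol B_2,\qquad |B_1\cap\{\psi>\theta\}|\le\theta .
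\end{equation}
The inequality $\M_KU<0$ forces $\lambda_1(D^2U)<0$. Therefore also $\M_{K'}U<0$, that is,
\begin{equation}\label{eq:phistrict}
\Delta_\infty^N\varphi+K'\lambda_1(D^2\varphi)<0 .
\end{equation}

Let $E=B_1\cap\{\varphi<1\}$. Then $|E|\le\theta$ by \eqref{eq:phipsi}. Let $v(x)$ be a Borel choice of a unit eigenvector for $\lambda_1(D^2\varphi(x))$. The compact sets $\ol B_2\cap\{\varphi\le1\}$ and $\ol B_2\cap\{\psi\le1\}$ are disjoint. We choose a smooth $F:\R^n\to[0,1]$ that equals $0$ on the first and $1$ on the second. Then
\begin{equation}\label{eq:F}
1-\psi\le F\le\varphi\qquad\text{in }\ol B_2 .
\end{equation}

\subsection{Dynamic programming}

Let $\eps<1$. To see that a solution exists, consider all functions $\R^n\to[0,1]$ that equal $F$ outside $B_1$, measurable or not. Define $T$ on them by using the upper integral for the uniform noise. This is a monotone map of a complete lattice, so it has a fixed point $u$ by the Knaster--Tarski theorem.

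The supremum and the infimum over $B(x,\eps)$ are semicontinuous in $x$, and the upper integral over $B(x,\eps)$ is continuous in $x$. Hence
\[
u(x)=g(x)+\tfrac\beta2\mathbf 1_E(x)\big(u(x+\eps v(x))+u(x-\eps v(x))\big)
\]
with a bounded Borel function $g$. For fixed $g$, the right side is a contraction in the supremum norm that preserves Borel functions. Thus $u$ is Borel, and it solves \eqref{eq:dpp}.

Now let $u$ be any solution and let $S=\sup u$. If $u(x)\ge S-t$ at some $x\in B_1$, then \eqref{eq:dpp} gives $u\ge S-2t/\alpha$ on $B(x,\eps)$. Repeating this, we reach the complement of $B_1$ in a number of steps depending only on $\eps$. Letting $t\to0$ shows that $S\le1$. In the same way $u\ge0$.

\subsection{Estimates}

If $f$ is smooth and $y$ maximizes $f(x+\eps y)$ over $\ol B_1$, then
\begin{align*}
\frac12\Big(\sup_{B(x,\eps)}f+\inf_{B(x,\eps)}f\Big)&\le\frac{f(x+\eps y)+f(x-\eps y)}2\\
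&=f(x)+\frac{\eps^2}2D^2f(x)(y,y)+O(\eps^3).
\end{align*}
The gradient of $\varphi$ does not vanish. For $f=\varphi$ we thus have $y\to D\varphi/|D\varphi|$ uniformly on $\ol B_1$ as $\eps\to0$, and so
\[
T\varphi-\varphi\le\frac{\alpha\eps^2}2\Big(\Delta^N_\infty\varphi+K'\lambda_1(D^2\varphi)+o(1)\Big)\qquad\text{in }E .
\]
Outside $E$ the noise is uniform, and \eqref{eq:V} gives
\[
T\psi-\psi\le\frac{4\alpha\eps^2}{\theta}\Big(\Big(d-\frac{K'}{n+2}\Big)H+o(1)\Big)\qquad\text{in }B_1\setminus E .
\]
We have \eqref{eq:phistrict} and $K'\ge n(n+2)$. By compactness of $\ol B_1$ there are $\eps_0\in(0,1)$ and $c'>0$ such that for $\eps<\eps_0$
\begin{equation}\label{eq:super}
T\varphi\le\varphi-c'\eps^2\ \text{ in }E,\qquad T\psi\le\psi-c'\eps^2\ \text{ in }B_1\setminus E .
\end{equation}

Suppose that $M=\sup_{B_2}(u-\varphi)>0$. If $x\in B_2$ and $u(x)>\varphi(x)$, then $x\in B_1$ by \eqref{eq:F}, and $\varphi(x)<1$ since $u\le1$. So $x\in E$, and
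\[
u(x)=Tu(x)\le T\varphi(x)+M\le\varphi(x)+M-c'\eps^2 .
\]
This contradicts the definition of $M$. Hence $u\le\varphi$ in $B_1$.

The function $1-u$ also solves \eqref{eq:dpp}. A point of $B_2$ where $1-u>\psi$ lies in $B_1$ by \eqref{eq:F}. At such a point $\psi<1$, so it lies outside $E$ by \eqref{eq:phipsi}. The same argument, with the second inequality in \eqref{eq:super}, gives $1-u\le\psi$. We have shown that
\[
1-\psi\le u\le\varphi\qquad\text{in }B_1 .
\]
Now \eqref{eq:conclusion} follows from \eqref{eq:phipsi}, and Theorem \ref{thm:main} is proved. \qed

\begin{remark}
By \eqref{eq:V} we have $\lambda_1(D^2V)\le-H/d$. Outside $E$ we may therefore also use a two-point noise, along an eigenvector for $\lambda_1(D^2V)$, provided that $K'>d^2$. This version is unaffected by adding variables on which $U$ and $V$ do not depend. Hence a single value of $\alpha$ gives counterexamples in all large dimensions.
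\end{remark}

\section{The limiting equation}

The same comparison functions apply to \eqref{eq:pde}. Viscosity solutions are understood in the usual way. At a critical point of the test function, $\Delta_\infty^N$ is replaced by the largest eigenvalue of the Hessian for subsolutions, and by the smallest for supersolutions.

\begin{theorem}\label{thm:pde}
Let $n\ge4\cdot10^7$ and $K'\ge K_0(n)$. For every $\theta\in(0,1)$ there are a smooth positive definite matrix field $A$ on $\ol B_1$ with $\tr A=K'$, and a continuous viscosity solution of
\[
\Delta^N_\infty u+\tr(AD^2u)=0\qquad\text{in }B_1
\]
that satisfies \eqref{eq:conclusion}. Moreover, $A=\frac{K'}n\mathrm{Id}$ outside a set of measure at most $\theta$.
\end{theorem}

\begin{proof}
Take $\varphi$, $\psi$ and $F$ from Section \ref{sec:game}. By \eqref{eq:phistrict}, the inequality
\begin{equation}\label{eq:A}
\Delta_\infty^N\varphi+\tr(AD^2\varphi)<0
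\end{equation}
holds near any given point for a constant positive definite matrix of trace $K'$. Indeed, we may take a matrix close to $K'v\otimes v$, where $v$ is a unit eigenvector for $\lambda_1(D^2\varphi)$ at that point. The condition \eqref{eq:A} is convex in $A$. A partition of unity therefore gives a smooth positive definite $A$ of trace $K'$ that satisfies \eqref{eq:A} on $\ol B_1\cap\{\varphi\le1\}$ and equals $\frac{K'}n\mathrm{Id}$ on $\ol B_1\cap\{\psi\le1\}$.

For $t>0$ consider the problem
\[
\tr\Big[\Big(\frac{Du_t\otimes Du_t}{t+|Du_t|^2}+A(x)\Big)D^2u_t\Big]=0\ \text{ in }B_1,\qquad u_t=F\ \text{ on }\partial B_1 .
\]
Its coefficients $a^{ij}(x,p)$ are smooth and uniformly elliptic, and $|D_xa^{ij}|$ and $(1+|p|)|D_pa^{ij}|$ are bounded. Under these conditions the Dirichlet problem in a ball with smooth data has a classical solution; see \cite[Chapter 15]{GT01}. By the maximum principle, $0\le u_t\le1$.

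A positive maximum of $u_t-\varphi$ would be attained at an interior point with $\varphi<1$, $Du_t=D\varphi$ and $D^2u_t\le D^2\varphi$. For small $t$ this contradicts \eqref{eq:A}. A positive maximum of $1-u_t-\psi$ would be attained at an interior point with $\psi<1$. This contradicts \eqref{eq:V}, because $d-K'/n<0$. Thus $1-\psi\le u_t\le\varphi$.

For our fixed $A$, the ellipticity constants do not depend on $t$. The interior H\"older estimate of Krylov and Safonov \cite{KS80} gives a subsequence that converges locally uniformly as $t\to0$. By stability, its limit is a viscosity solution, and it satisfies \eqref{eq:conclusion} by \eqref{eq:phipsi}.
\end{proof}

\section{Games with a large probability of tug-of-war}\label{sec:large}

We finish by showing that $\alpha$ cannot be large in Theorem \ref{thm:main}. The argument is that of \cite[Sections 2--3]{LP18}, with the two noises taken to be independent.

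\begin{proposition}
Let $\alpha>1/3$. There are $\gamma\in(0,1)$ and $C$, depending only on $\alpha$, with the following property. If $\eps\le R$ and $u$ solves \eqref{eq:dpp} in $B_{2R}\subset\R^n$ for an arbitrary noise, then
\[
|u(x)-u(z)|\le C\Big(\frac{|x-z|+\eps}R\Big)^\gamma\osc_{B_{3R}}u\qquad\text{for }x,z\in B_R .
\]
\end{proposition}

\begin{proof}
Choose $\gamma$ so that $4\alpha(1-\gamma)>2\beta$. After translating and scaling, we may assume that the two given points are opposite, that $\eps=1$, that the equation holds in $B_R$, and that $\osc_{B_{2R}}u\le1$.

Let $N$ and $M$ be large, $L=NR^{-\gamma}$ and $J=4/\alpha$. Set $g(0)=J$, $g(t)=J^{-t}$ for $0<t\le N$, and $g(t)=0$ for $t>N$. Define $f=f_1-f_2$, where
\[
f_1(x,z)=L|x-z|^\gamma+R^{-2}|x+z|^2,\qquad f_2(x,z)=LMg(|x-z|).
\]
It suffices to show that
\[
S:=\sup_{B_{2R}\times B_{2R}}\big(u(x)-u(z)-f(x,z)\big)\le LMJ .
\]

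If this fails, then the supremum is approached only by points with $x,z\in B_R$ and $t:=|x-z|>0$. At such points \eqref{eq:dpp} gives $u(x)-u(z)\le S+\mathcal Tf(x,z)$, where
\[
\mathcal Tf(x,z)=\frac\alpha2(\sup f+\inf f)+\beta\iint f(x+y,z+\bar y)\,d\mu_x(y)\,d\mu_z(\bar y)
\]
and the extrema are taken over $B(x,1)\times B(z,1)$. We get a contradiction by showing that $\mathcal Tf-f$ has a negative upper bound on these points.

If $t\le N$, then one step changes $f_1$ by at most $CL$. There is also a step to the distance $\max\{t-1,0\}$, which multiplies $f_2$ by at least $J$. Hence
\[
\mathcal Tf\le f_1+CL-2f_2\le f+CL-LMJ^{-N},
\]
which suffices if $M$ is large in terms of $N$.

If $t>N$, then $f=f_1$ at $(x,z)$ and $f\le f_1$ everywhere. Put $e=(x-z)/t$ and $Z=L\gamma t^{\gamma-2}$. Since $t\le2R$, we have $R^{-2}\le CZ/N$ and $R^{-1}\le CtZ/N$. For $|y|,|\bar y|\le1$, Taylor's formula gives
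\begin{align*}
f_1(x+y,z+\bar y)={}&f_1(x,z)+tZ\,e\cdot(y-\bar y)+2R^{-2}(x+z)\cdot(y+\bar y)\\
&+\frac Z2\Big(|y-\bar y|^2-(2-\gamma)\big(e\cdot(y-\bar y)\big)^2\Big)+O(Z/N).
\end{align*}
Comparison with $(e,-e)$ shows that a maximizing pair satisfies $e\cdot(y-\bar y)\ge2-C/N$. We bound the infimum by the value at the opposite pair. In the noise term, the linear part has mean zero and $|y-\bar y|^2$ has mean at most $2$. Altogether,
\[
\mathcal Tf-f\le\frac Z2\Big(2\beta-4\alpha(1-\gamma)+\frac CN\Big).
\]
For large $N$ the bracket is negative, and $Z$ is bounded from below because $t\le2R$.
\end{proof}

\end{document}
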